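\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Pw}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ww}{\mathfrak w}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\ha}{{}^\frown}

\title{The tree number}
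\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\tr$ be the least size of a maximal subtree of $\Pw(\omega)/\fin$. We prove in ZFC that $\dd\leq\tr$, and that $\tr=\omega_1$ if and only if $\dd=\omega_1$ and there is an ideal on $\omega$ such that both the ideal and its family of positive sets are generated by $\omega_1$ sets. In particular, each of $\uu=\dd=\omega_1$ and $\ii=\omega_1$ implies $\tr=\omega_1$. On the other hand, $\rr=\cof(\mathcal N)=\omega_1<\tr$ is consistent, and so is $\max\{\dd,\uu\}<\tr$, relative to a measurable cardinal. We also answer a question of Brendle on the width and height of maximal trees.
\end{abstract}

\section{Introduction}

A {\em tree} in $\Pw(\omega)/\fin$ is a family $\T\sub[\omega]^\omega$ containing $\omega$ in which the {\em predecessors} of each node $A$, that is, the nodes $B$ with $A\sub^*B$, are well-ordered by $\supseteq^*$. Thus trees grow downwards. The {\em level} of a node is the order type of its proper predecessors, and the {\em width} of $\T$ is the supremum of the sizes of its levels. A tree is {\em maximal} if it has no proper end-extension. By \cite[Proposition 17.11]{Mo14}, this means that for each infinite $C\sub\omega$,
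\begin{itemize}
\item $C$ almost contains a node, or
\item $C$ is almost contained in two incomparable nodes.
\end{itemize}
The two alternatives exclude each other. Trees in $\Pw(\omega)$ are treated in the same way, with nonempty sets and true inclusion. The {\em tree number} $\tr$ is the least size of a maximal tree in $\Pw(\omega)/\fin$. For the other cardinal invariants see \cite{Bl10}. All our ideals are proper and contain the finite sets, and $J^+$ denotes the family of sets not in the ideal $J$.

Monk \cite[Problems 156 and 157]{Mo14} asked whether there can be uncountable maximal trees of size less than $\cc$. Campero, Cancino, Hru\v s\'ak and Miranda \cite{CCHM16} observed that $\rr\leq\tr$ and obtained maximal trees of size $\omega_1$ from a parametrized diamond principle. Brendle \cite{Br16} forced $\tr$ to take any regular uncountable value below $\cc$, and proved that no maximal tree has countable levels. In these results the small trees come from guessing or from forcing. Our aim is to find out what their existence depends on.

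Let $\ww$ be the least $\kappa$ for which there is an ideal $J$ on $\omega$ such that $(J,\sub)$ has a cofinal subset of size $\leq\kappa$ and $(J^+,\sub)$ has a coinitial subset of size $\leq\kappa$. Then $\rr\leq\ww\leq\uu$. Our main result (Theorems \ref{weight}, \ref{dom} and \ref{small}) is that ZFC proves
\[ \max\{\dd,\ww\}\leq\tr\qquad\text{and}\qquad \tr=\omega_1\iff\dd=\ww=\omega_1 . \]
So $\tr=\max\{\dd,\ww\}$ whenever $\cc\leq\omega_2$. The tree we build has height $\omega$ and is maximal in $\Pw(\omega)$ as well. It exists as soon as $\uu=\dd=\omega_1$ or $\ii=\omega_1$ (Corollary \ref{classical}). This is an analogue for trees of Pelayo G\'omez's recent theorem that $\dd=\omega_1$ implies $\mathfrak a=\omega_1$ \cite{Pe26}, though the proofs are different. The same construction determines when there is a maximal ideal independent family of size $\omega_1$ (Corollary \ref{smm}).

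The characterization is sharp in two ways. First, $\ww$ cannot be replaced by $\rr$, since $\rr=\cof(\mathcal N)=\omega_1<\ww$ is consistent (Theorem \ref{model} in Section 5). The closest earlier results are the models of $\rr<\uu$ of Goldstern and Shelah \cite{GS90} and of $\rr_{\QQ}<\mathfrak{irr}=\ii$ of Cancino \cite{Ca25}. These destroy small ultrafilters and small irresolvable spaces, respectively, and the associated ideals have ccc quotients. For trees we must also destroy ideals whose quotients have uncountable antichains. Second, the formula for $\tr$ does not extend to all values of $\cc$: relative to a measurable cardinal, $\max\{\dd,\uu\}<\tr$ is consistent (Theorem \ref{meas} in Section 6).

Finally, we show that a maximal tree has width at least $\min\{\rr,\dd\}$ and has a maximal branch whose cofinality is at most its width (Theorem \ref{width} in Section 3). This strengthens Brendle's theorem on countable levels. It also gives a negative answer to \cite[Question 8]{Br16}, which asks for a maximal tree of width $\omega_1$ all of whose branches have length $\omega_2$. If only the height is required to be $\omega_2$, the answer is positive (Theorem \ref{tall}).

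\section{Semifilters of small weight}

A {\em semifilter} on an infinite set $N\sub\omega$ is a family $S\sub\Pw(N)$ which contains $N$, omits $\emptyset$, and is closed under almost supersets. Its {\em dual} $\{X\sub N:N\sem X\notin S\}$ is again a semifilter. The dual of a filter $F$ is the {\em coideal} $F^+$ of $F$-positive sets.

\begin{defi}
A {\em base} of $S$ is a pair of families $\A\sub S$ and $\B\sub\Pw(N)\sem S$ such that every subset of $N$ contains a member of $\A$ or is contained in a member of $\B$. The {\em weight} $w(S)$ is the least infinite cardinal $\kappa$ such that $S$ has a base with $|\A|,|\B|\leq\kappa$.
\end{defi}

Using almost inclusion gives the same weight, and dual semifilters have equal weight. By definition, $\ww$ is the least weight of a coideal. The first half of a base of a coideal is a reaping family, so $\rr\leq\ww$. Maximal ideals show that $\ww\leq\uu$. We shall often use the following obvious fact and its dual:
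\begin{equation}\label{cell}
\text{if $\mathcal C\sub S$ and $C\cap C'\notin S$ for distinct $C,C'\in\mathcal C$, then $|\mathcal C|\leq w(S)$.}
\end{equation}

For a maximal tree $\T$, let $S_\T$ be the semifilter of sets which almost contain a node. Maximality gives $w(S_\T)\leq|\T|+\omega$.

\begin{thm}\label{weight}
Every semifilter has weight at least $\ww$. In particular, $\ww\leq\tr$.
\end{thm}

\begin{proof}
We may assume $w(S)<\cc$. A {\em window} of $S$ is a pair $(B,A)$ with $B\sub A$, $B\notin S$ and $A\in S$. It determines a semifilter
\[ \{X\sub A\sem B: B\cup X\in S\} \]
on $A\sem B$, which we call a {\em minor} of $S$. A minor has weight at most $w(S)$, and a minor of a minor is a minor. So it suffices to find a minor which is a filter or a coideal.

Say that $(B',A')$ is {\em inside} $(B,A)$ if $B\sub B'\sub A'\sub A$. Call windows $(B_0,A_0)$ and $(B_1,A_1)$ {\em opposed} if $A_0\cap A_1\notin S$ and $B_0\cup B_1\in S$. Suppose there were two opposed windows inside every window. We could then choose windows $(B_s,A_s)$, $s\in2^{<\omega}$, such that those indexed by $s\ha0$ and $s\ha1$ are opposed and inside the one indexed by $s$. For $z\in2^\omega$ let $C_z=\bigcup_nB_{z\re n}$. If $z\neq z'$, then $C_z\cap C_{z'}\notin S$ and $C_z\cup C_{z'}\in S$. By \eqref{cell} and its dual, $\cc\leq w(S)$, a contradiction. Passing to a minor, we may therefore assume that $S$ has no opposed windows. This property is inherited by minors and by duals.

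For semifilters $S_0,S_1$ on disjoint sets $N_0,N_1$, let $S_0\wedge S_1$ consist of the $X\sub N_0\cup N_1$ with $X\cap N_i\in S_i$ for both $i$. Define $S_0\vee S_1$ likewise, with ``some $i$''. Replacing $S_0$ and $S_1$ by minors yields a minor of $S_0\wedge S_1$, respectively of $S_0\vee S_1$.

Assume that no minor of $S$ is a filter or a coideal, and let $S'$ be a minor. There are disjoint $N_0,N_1\notin S'$ with $N_0\cup N_1\in S'$. Suppose $Y_i\sub N_i$, and both $Y_0\cup N_1$ and $N_0\cup Y_1$ are in $S'$. The windows $(N_1,Y_0\cup N_1)$ and $(N_0,N_0\cup Y_1)$ are not opposed, so $Y_0\cup Y_1\in S'$. Hence the minor of $S'$ given by $(\emptyset,N_0\cup N_1)$ equals $S_0\wedge S_1$, where $S_i$ is the minor given by $(N_{1-i},N_0\cup N_1)$. Dually, $S'$ has a minor of the form $S_0\vee S_1$, with both $S_i$ minors of $S'$.

Applying these two facts repeatedly, we obtain a minor of $S$ of the form
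\[ (S_0\vee S_1)\wedge((S_2\wedge S_3)\vee S_4), \]
where the $S_i$ are semifilters on disjoint sets $N_i$. But its windows
\[ (N_0\cup N_2,\ N_0\cup N_2\cup N_4)\quad\text{and}\quad(N_1\cup N_3,\ N_1\cup N_3\cup N_4) \]
are opposed, a contradiction.
\end{proof}

\begin{lem}\label{sunflower}
Assume $w(S)<\dd$ and $B\notin S$. Then there are no pairwise disjoint sets $X_n$, $n\in\omega$, with $B\cup X_n\in S$ for all $n$.
\end{lem}

\begin{proof}
Suppose there are such sets, and fix a base $(\A,\B)$ of size $w(S)$. If $B\sub B'\in\B$, then no $X_n$ is contained in $B'$, so we can put $h_{B'}(n)=\min(X_n\sem B')$. Given an infinite $a\sub\omega$, use $|\B|<\dd$ to find $g_a\in\omega^\omega$ which exceeds each $h_{B'}$ at some point of $a$. The set
\[ C_a=B\cup\bigcup_{n\in a}(X_n\cap g_a(n)) \]
is contained in no member of $\B$, so it belongs to $S$. If $a\cap a'$ is finite, then $C_a\cap C_{a'}=^*B$. An almost disjoint family of size $\cc$ now contradicts \eqref{cell}.
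\end{proof}

\section{Trees with small levels}

Throughout this section $\T$ is a maximal tree in $\Pw(\omega)/\fin$, and {\em branch} means maximal chain of $\T$. For a branch $b$, let $F_b$ be the filter it generates. Let $O(b)$ be the set of nodes outside $b$ all of whose proper predecessors are in $b$. The members of $O(b)$ are pairwise incomparable, their levels are below the length of $b$, and none of them belongs to $F_b$. Of two incomparable nodes at least one is outside $b$. Hence
\begin{equation}\label{off}
\text{every $C\notin S_\T$ is almost contained in a member of $O(b)\cup\{\emptyset\}$.}
\end{equation}
Call $b$ {\em isolated} if there is $A\in b$ such that all nodes below $A$ belong to $b$. Call $b$ {\em thin} if it is isolated or has cofinality $\omega$.

\begin{lem}\label{branch}
{\rm (i)} If $\cf(b)=\omega$, then $|O(b)|\geq\dd$.

{\rm (ii)} If $b$ is isolated, then $|O(b)|\geq\max\{\rr,\cf(b)\}$ and $w(F_b^+)\leq|\T|$.
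\end{lem}

\begin{proof}
(i) Let $A_0\supseteq A_1\supseteq\cdots$ be finite modifications of a cofinal sequence in $b$. For $B\in O(b)\cup\{\emptyset\}$ let $h_B(n)=\min(A_n\sem(B\cup n))$. If $|O(b)|<\dd$, there is $g$ which exceeds each $h_B$ infinitely often. The set $C=\bigcup_n(A_n\cap g(n))$ is a pseudointersection of $b$. Since $b$ is a maximal chain without a last node, $C\notin S_\T$. The choice of $g$ contradicts \eqref{off}.

(ii) Let $A$ witness that $b$ is isolated, and put $\R=\{A\sem B:B\in O(b)\cup\{\emptyset\}\}$. Then $\R\sub F_b^+$. If $X\in F_b^+$, then $A\sem X$ almost contains no node, so by \eqref{off} $X$ almost contains a member of $\R$. Thus $\R$ is a reaping family, $|O(b)|=|\R|\geq\rr$, and $w(F_b^+)\leq|\T|$.

Every member of $b$ almost contains a member of $\R$. So if $\cf(b)>|\R|$, some $R\in\R$ is a pseudointersection of $b$. All infinite subsets of $R$ are then $F_b$-positive, whence $|\R|=\cc\geq\cf(b)$, a contradiction.
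\end{proof}

The next two proofs develop the Cantor subtree and the shortest branch arguments of \cite[Theorem 2]{Br16}.

\begin{lem}\label{thin}
If all levels of $\T$ have size less than $\cc$, then every node lies on a thin branch.
\end{lem}

\begin{proof}
Suppose $A$ lies on no thin branch. Then every node below $A$ has two incomparable nodes below it, and every decreasing $\omega$-sequence of nodes below $A$ has a lower bound in $\T$. Choose nodes $A_s\sub^*A$, $s\in2^{<\omega}$, with $A_{s\ha0}$ and $A_{s\ha1}$ incomparable and below $A_s$. For $z\in2^\omega$ let $\alpha_z$ be the supremum of the levels of the $A_{z\re n}$, and pick a lower bound of these nodes on level $\alpha_z$. Distinct $z$ give distinct nodes. The $\alpha_z$ lie in the closure of a countable set of ordinals, so they take only countably many values. Hence some level has size $\cc$.
\end{proof}

\begin{thm}\label{width}
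A maximal tree has width at least $\min\{\rr,\dd\}$, and it has a branch whose cofinality is at most its width.
\end{thm}

\begin{proof}
Let $\nu$ be the maximum of $\omega$ and the width. We may assume $\nu<\cc$. Let $b$ be a thin branch of least possible length $\gamma$, and let $\alpha<\gamma$. By Lemma \ref{thin}, every node lies on a branch of length at least $\gamma$. So every member of $O(b)$ of level $\leq\alpha$ is a predecessor of a node of level $\alpha$. As these members are pairwise incomparable, there are at most $\nu$ of them.

If $b$ is isolated, the levels of the members of $O(b)$ are bounded below $\gamma$. Otherwise $\cf(\gamma)=\omega$. In both cases $|O(b)|\leq\nu$, and Lemma \ref{branch} applies.
\end{proof}

\begin{thm}\label{dom}
$\dd\leq\tr$.
\end{thm}

\begin{proof}
Assume $|\T|<\dd$. By Lemmas \ref{branch} and \ref{thin}, every node lies on an isolated branch. If $b$ is isolated, then $O(b)$ is uncountable and its members lie on different branches. So there are uncountably many isolated branches.

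Let $b$ be isolated. By Lemma \ref{sunflower}, applied to $F_b^+$ with $B=\emptyset$, the algebra $\Pw(\omega)/F_b$ is finite. Thus $F_b=\bigcap s_b$ for a finite set $s_b$ of nonprincipal ultrafilters. Distinct branches generate distinct filters. By the $\Delta$-system lemma there are distinct isolated branches $b_n$, $n\in\omega$, with $s_{b_n}=s\cup t_n$, where $s$ and the $t_n$ are pairwise disjoint and all $t_n$ have the same size $k\geq1$.

After passing to a subsequence, there are pairwise disjoint sets $X_n\in\bigcap t_n$. To see this, write $t_n=\{U_{n,i}:i<k\}$ and let $W_i$ be the limit of the $U_{n,i}$ along a fixed nonprincipal ultrafilter. Discard the finitely many $t_n$ which contain some $W_i$. Every $Y\in\bigcap_iW_i$ belongs to $\bigcap t_n$ for infinitely many $n$. For such $n$ there is $X\sub Y$ with $X\in\bigcap t_n$ and $Y\sem X\in\bigcap_iW_i$. Continue with $Y\sem X$ in place of $Y$.

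Now let $B$ be the intersection of two incomparable nodes taken from $b_0$ and $b_1$. Then $B\notin S_\T$, and $B$ belongs to every member of $s$. Hence $B\cup X_n\in F_{b_n}\sub S_\T$ for all $n$, contradicting Lemma \ref{sunflower}.
\end{proof}

For instance, $\rr=\uu<\tr$ holds in the Miller model.

\section{Trees of size $\omega_1$}

We start from an almost disjoint family which converges to a given ideal. For ultrafilters, a similar kind of convergence appears in the encompassing families that were constructed under CH in \cite{BCFS23}.

\begin{thm}\label{small}
Assume $\dd=\ww=\omega_1$. Then there is a tree of size $\omega_1$ and height $\omega$ which is maximal in both $\Pw(\omega)$ and $\Pw(\omega)/\fin$.
\end{thm}

\begin{proof}
Fix an ideal $J$ and a base $(\{R_\alpha:\alpha<\omega_1\},\{B_\alpha:\alpha<\omega_1\})$ of $J^+$. We may assume that every infinite set has an infinite subset in $J$. Indeed, if CH fails this follows from \eqref{cell}, and under CH we can take $J$ maximal.

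Recursively choose infinite sets $P_\alpha\sub R_\alpha$ such that $P_\alpha\in J$ and $P_\alpha$ is almost disjoint from $B_\beta$ and $P_\beta$ for all $\beta<\alpha$. This is possible because $R_\alpha$ is not covered by finitely many members of $J$.

Next we repeat this configuration inside each of its members. For $s\in\omega_1^{<\omega}$ define a set $P_s$ and a bijection $e_s:\omega\to P_s$ as follows. Let $P_\emptyset=\omega$ and let $e_\emptyset$ be the identity. Let $P_{s\ha\alpha}=e_s[P_\alpha]$, and choose $e_{s\ha\alpha}$ arbitrarily. If $s$ and $t$ are incomparable, then $P_s\cap P_t$ is finite. Put
\[ I=\{X\sub\omega: e_s^{-1}[X]\in J\text{ for all }s\in\omega_1^{<\omega}\}. \]
This is an ideal, and no $P_s$ belongs to it. If $X\notin I$, then some $e_s^{-1}[X]$ contains some $R_\alpha$, and so $P_{s\ha\alpha}\sub X$.

We claim that $I$ has a cofinal subset of size $\omega_1$. For $\omega\leq\gamma<\omega_1$ and $F:\gamma^{<\omega}\to[\gamma]^{<\omega}$, let
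\[ Z_F=\omega\sem\bigcup_{s\in\gamma^{<\omega}}e_s\Big[\omega\sem\bigcup_{\beta\in F(s)}B_\beta\Big]. \]
If $s\in\gamma^{<\omega}$, then $e_s^{-1}[Z_F]\sub\bigcup_{\beta\in F(s)}B_\beta\in J$. Any other $s$ extends some $t\ha\alpha$ with $t\in\gamma^{<\omega}$ and $\alpha\geq\gamma$. In that case $Z_F\cap P_s$ is contained in the finite set $e_t[P_\alpha\cap\bigcup_{\beta\in F(t)}B_\beta]$. Therefore $Z_F\in I$.

Given $X\in I$, choose ordinals $\beta(s)$ with $e_s^{-1}[X]\sub B_{\beta(s)}$. Take an infinite $\gamma<\omega_1$ such that $\beta(s)<\gamma$ for all $s\in\gamma^{<\omega}$. Then $X\sub Z_F$ whenever $\beta(s)\in F(s)$ for all $s\in\gamma^{<\omega}$. Since $\dd=\omega_1$, for each $\gamma$ there are $\omega_1$ functions $F$ which are cofinal under pointwise inclusion. This proves the claim.

Let $\langle Z_\alpha:\alpha<\omega_1\rangle$ list a cofinal subset of $I$, with each member listed at least twice. Define
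\[ A_{\langle\alpha\rangle}=P_\alpha\cup Z_\alpha,\qquad A_s=P_s\quad\text{if }|s|\neq1. \]
If $t\sub s$, then $A_s\sub A_t$. If $t\not\sub s$, pick $s'\supseteq s$ incomparable with $t$. Then $P_{s'}\sub A_s$ and $P_{s'}\cap A_t\in I$, so $A_s\not\sub^*A_t$. Thus the $A_s$ form a tree of height $\omega$ under both orders. A set outside $I$ contains some $P_s$, and hence contains the node $A_{s\ha0\ha0}$. A set in $I$ is contained in two different nodes $A_{\langle\alpha\rangle}$. So the tree is maximal in both senses.
\end{proof}

Together with Theorems \ref{weight} and \ref{dom}, this proves the characterization of $\tr=\omega_1$ stated in the introduction.

\begin{cor}\label{classical}
If $\uu=\dd=\omega_1$ or $\ii=\omega_1$, then $\tr=\omega_1$.
\end{cor}

\begin{proof}
The first case follows from $\ww\leq\uu$. Assume $\ii=\omega_1$. Then $\dd=\cof(\mathcal M)=\omega_1$, because $\cof(\mathcal M)\leq\ii$ \cite{BHH04}. It remains to show $\ww=\omega_1$.

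Fix a maximal independent family indexed by $\omega_1$. For a finite partial function $h$ from $\omega_1$ to $2$, let $A^h$ be the corresponding Boolean combination. We recall a standard reduction. Suppose that for densely many $h$ some set $X_h$ splits all $A^{h'}$ with $h'\supseteq h$. Then the union of the sets $X_h\cap A^h$ over a maximal antichain of such $h$ splits every Boolean combination, contradicting maximality. So, after restricting the family to one Boolean combination, we may assume that for every $X$ there are densely many $h$ such that $X$ does not split $A^h$.

Let $J$ consist of the sets which almost contain no $A^h$. Then $X\in J$ iff $A^h\cap X$ is finite for densely many $h$. Hence $J$ is an ideal, and $J^+$ is generated by the $A^h$. Let $X\in J$. By the ccc there is an infinite $\gamma<\omega_1$ such that $\{h\in\mathrm{Fn}(\gamma,2):|A^h\cap X|<\omega\}$ is dense and open in $\mathrm{Fn}(\gamma,2)$. The nowhere dense ideal has cofinality $\cof(\mathcal M)$ (Fremlin, see \cite{BHH04}). So for each $\gamma$ we can fix $\omega_1$ dense subsets $D$ of $\mathrm{Fn}(\gamma,2)$ such that every dense open set contains one of them. For each $D$ fix $\omega_1$ functions $g:D\to\omega$ which are cofinal pointwise. The resulting $\omega_1$ sets
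\[ \omega\sem\bigcup_{h\in D}(A^h\sem g(h)) \]
belong to $J$, and one of them contains $X$.
\end{proof}

In particular, $\tr<\uu$ holds in Shelah's model of $\omega_1=\ii<\uu$ \cite{Sh92}.

\begin{ques}
Does ZFC prove $\tr\leq\ii$?
\end{ques}

A family of infinite sets is {\em ideal independent} if no member is almost covered by finitely many others. The least size $\mathfrak s_{mm}$ of a maximal such family is at least $\dd$ \cite{CGM21} and at least $\uu$ \cite{BCFS23}.

\begin{cor}\label{smm}
$\mathfrak s_{mm}=\omega_1$ if and only if $\uu=\dd=\omega_1$.
\end{cor}

\begin{proof}
Assume $\uu=\dd=\omega_1$. Carry out the construction of Theorem \ref{small} with a maximal ideal $J$, using only sequences of length at most $1$. We obtain an ideal $I$ with a cofinal list $\langle Z_\alpha:\alpha<\omega_1\rangle$ as before. Write $e_\alpha$ for $e_{\langle\alpha\rangle}$. Every set outside $J$ contains some $P_\alpha$, so $X\in I$ iff $e_\alpha^{-1}[X]\in J$ for all $\alpha$.

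The sets $A_\alpha=P_\alpha\cup Z_\alpha$ are ideal independent, because $e_\alpha^{-1}[A_\beta]\in J$ exactly when $\beta\neq\alpha$. A set in $I$ is contained in some $A_\alpha$. If $X\notin I$, choose $\alpha$ with $e_\alpha^{-1}[X]\notin J$. Then $A_\alpha\sem X\in I$ by the maximality of $J$, so $A_\alpha\sub X\cup A_\beta$ for some $\beta\neq\alpha$. Thus the family is maximal.
\end{proof}

\section{Forcing: destroying small ideals}

We use a version of the forcing which Shelah \cite{Sh92} introduced for maximal ideals and which was applied in \cite{GS90}. The following property will take the place of maximality.

\begin{defi}
A family $\mathcal U\sub[\omega]^\omega$ {\em thins} an ideal $J$ if for every sequence $\langle N_k:k\in\omega\rangle$ of pairwise disjoint members of $J$ there is $a\in\mathcal U$ with $\bigcup_{k\in a}N_k\in J$.
\end{defi}

An extension $W$ of $V$ has the {\em Sacks property} if for each $g:\omega\to V_\omega$ in $W$ there is $\sigma\in V$ with $g(j)\in\sigma(j)$ and $|\sigma(j)|\leq2^{j+1}$ for all $j$. Such an extension is $\omega^\omega$-bounding. The next lemma lets us treat all ideals of small weight, with no assumption that their quotients are ccc.

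\begin{lem}\label{cover}
Assume $W$ has the Sacks property over $V$ and, in $W$, $J$ is an ideal with $w(J^+)<\cc$. Then, in $W$, the family $[Y]^\omega\cap V$ thins $J$ for every infinite $Y\sub\omega$ from $V$.
\end{lem}

\begin{proof}
In $V$, identify $Y$ with the set of all functions $\pi:2^n\to2^n$, $n\in\omega$. Work in $W$. Fix a base $(\A,\B)$ of $J^+$ of size less than $\cc$, and pairwise disjoint sets $N_\pi\in J$. For $y,z\in2^\omega$ let $X(y,z)$ be the union of all $N_\pi$ such that $\pi(y\re n)=z\re n$, where $2^n$ is the domain of $\pi$.

If $z\neq z'$, then $X(y,z)\cap X(y,z')$ is a finite union of sets $N_\pi$, and so lies in $J$. By \eqref{cell}, for each $y$ there is $z$ with $X(y,z)\in J$. Since $|\B|<\cc$, there are $B\in\B$ and pairs $(y_i,z_i)$, $i\in\omega$, such that the $y_i$ are distinct and $X(y_i,z_i)\sub B$ for all $i$.

By bounding, choose an increasing sequence $\langle n_j:j\in\omega\rangle\in V$ such that the $y_i\re n_j$, $i<2^{j+1}$, are distinct. Then
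\[ g(j)=\{(y_i\re n_j,z_i\re n_j):i<2^{j+1}\} \]
is a partial function from $2^{n_j}$ to $2^{n_j}$ of size $2^{j+1}$. Capture $g$ by $\sigma\in V$. We may assume that every member of $\sigma(j)$ is such a partial function. As there are at most $2^{j+1}$ members, in $V$ we can select one pair from each, with distinct first coordinates. Extend the selected pairs to $\pi_j:2^{n_j}\to2^{n_j}$. Then $a=\{\pi_j:j\in\omega\}\in V$ is infinite. Each $\pi_j$ meets $g(j)$, so $\bigcup_{\pi\in a}N_\pi\sub B$.
\end{proof}

Let $p:2^\omega\to2^\omega$ be continuous. Its {\em $l$-th coordinate} is the function $x\mapsto p(x)(l)$. Let $E^p_n$ be the set of all $l$ for which this function is $x\mapsto x(n)$ or $x\mapsto1-x(n)$, and let $D^p=\omega\sem\bigcup_nE^p_n$.

\begin{defi}
For an ideal $J$, the forcing $\QQ(J)$ consists of all continuous $p:2^\omega\to2^\omega$ such that $D^p\in J$ and $E_n^p\in J$ for all $n$. We put $q\leq p$ if $q=p\circ\phi$ for some continuous $\phi:2^\omega\to2^\omega$.
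\end{defi}

Given a condition $p$, let $J_p=\{a\sub\omega:\bigcup_{n\in a}E^p_n\in J\}$. This is an ideal, and any family which thins $J$ also thins $J_p$. Outside $D^p$, the sets $D^{p\circ\phi}$ and $E^{p\circ\phi}_m$ are the unions of the $E^p_n$ over $n\in D^\phi$ and $n\in E^\phi_m$, respectively. Therefore
\begin{equation}\label{comp}
p\circ\phi\in\QQ(J)\iff\phi\in\QQ(J_p).
\end{equation}
For $s\in2^m$ let $p^s(x)=p(s\cup x\re[m,\omega))$. Then $p^s\leq p$, and $p^t\leq p^s$ for $t\supseteq s$. The set $\{p^s:s\in2^m\}$ is predense below $p$. Indeed, if $q=p\circ\phi$, there are $t$ and $s\in2^m$ such that $\phi$ maps all extensions of $t$ to extensions of $s$, and then $q^t\leq p^s$.

For each $l$, the conditions with constant $l$-th coordinate are dense. The constants occurring in the generic filter define a set $c\sub\omega$. {\em This set splits every ground model $R\in J^+$.} For given $p$, there are arbitrarily large $l\in R\sem D^p$, and suitable conditions $p^s$ decide ``$l\in c$'' either way.

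\begin{lem}[Fusion Lemma]\label{fusion}
Assume $[\omega]^\omega$ thins $J$. Let $p\in\QQ(J)$ and let $O_k$, $k\in\omega$, be dense open sets. There is $q\leq p$ such that $q^s\in O_k$ for all $k$ and all $s\in2^{k+1}$. Moreover, $\QQ(J)$ is proper and has the Sacks property.
\end{lem}

\begin{proof}
By \eqref{comp} we may replace $J$ by $J_p$ and assume that $p$ is the identity. We may also assume that the $O_k$ decrease. At each step of the construction we prepare three options. One enters $O_k$. The other two allow a single bit to control the coordinates spent at that step.

We define continuous maps $\psi^0_k,\psi^1_k,\psi^2_k$ by recursion on $k$. For $v\in3^k$ and $j\leq k$ write
\[ \Phi_{v,j}=\psi_j^{v(j)}\circ\dots\circ\psi_{k-1}^{v(k-1)},\qquad\Phi_v=\Phi_{v,0}, \]
the empty composition being the identity. We also maintain a set $L_k\in J$, a function $n_k:\omega\sem L_k\to\omega$ with fibres in $J$, and a function $\epsilon_k:\omega\sem L_k\to2$, such that
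\begin{equation}\label{literal}
\Phi_v(x)(l)=x(n_k(l))+\epsilon_k(l)\pmod 2\qquad(v\in3^k,\ l\notin L_k).
\end{equation}
Start with $L_0=\emptyset$. By \eqref{literal}, each $\Phi_v$ is a condition, and $J_{\Phi_v}$ is the ideal $J_k=\{a:n_k^{-1}[a]\in J\}$, which does not depend on $v$.

At step $k$, choose $m$ such that the first $k$ coordinates of all $\Phi_{v,j}$, for $v\in3^k$ and $j\leq k$, depend only on $x\re m$. By \eqref{comp}, each set $\{\phi:\Phi_v\circ\phi\in O_k\}$ is dense and open in $\QQ(J_k)$. Choose $\phi$ in all these finitely many sets, with its first $m$ coordinates constant. Let $\psi^2_k=\phi$. For $i<2$, obtain $\psi^i_k$ from $\phi$ by replacing every coordinate in $D^\phi$ by the constant $i$. Put
\[ N_k=n_k^{-1}[D^\phi]\in J,\qquad L_{k+1}=L_k\cup N_k. \]
The three maps agree on the coordinates outside $D^\phi$. So \eqref{literal} holds for $k+1$, with the fibres of $n_{k+1}$ being the sets $n_k^{-1}[E^\phi_n]\in J$. This completes the recursion.

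The choice of $m$ has two consequences. First, $k\sub L_{k+1}$, so the $N_k$ partition $\omega$. Second, for $v\in3^{k+1}$ and $j\leq k$, the first $k$ coordinates of $\Phi_{v,j}$ are constant. Hence for $v\in3^\omega$ the limit $P_j(v)=\lim_k\Phi_{v\re k,j}(x)$ exists, is independent of $x$, and is continuous in $v$. Moreover, $P_0(v)=\Phi_{v\re k}(P_k(v))$ for all $k$. It follows that
\begin{equation}\label{bit}
P_0(v)(l)=v(k)+\epsilon_k(l)\pmod2\qquad\text{if }l\in N_k\text{ and }v(k)<2.
\end{equation}

Choose $a=\{k_0<k_1<\cdots\}$ with $N=\bigcup_{k\in a}N_k\in J$. For $x\in2^\omega$ define $v_x\in3^\omega$ by $v_x(k)=2$ for $k\in a$ and $v_x(k)=x(|a\cap k|)$ for $k\notin a$. Let $q(x)=P_0(v_x)$. By \eqref{bit}, $D^q\sub N$ and $E^q_j\sub N\cup L_{k_j}$, so $q$ is a condition. If $s\in2^{j+1}$, then $v=v_x\re(k_j+1)$ is the same for all $x\supseteq s$, and $v(k_j)=2$. Therefore $q^s\leq\Phi_v\in O_{k_j}\sub O_j$, as required.

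For the Sacks property, let $O_k$ consist of the conditions deciding $\dot g(k)$. For properness, let $M$ be a countable elementary submodel containing $J$ and $p$, and let the $O_k$ be the finite intersections from a list of the dense open sets in $M$. Each step of the recursion can be carried out in $M$. Then every $q^s$, $s\in2^{k+1}$, extends a member of $O_k\cap M$, and so $q$ is $M$-generic.
\end{proof}

\begin{lem}\label{preserve}
If a selective ultrafilter $U$ thins $J$, then $U$ generates an ultrafilter in the $\QQ(J)$-extension.
\end{lem}

\begin{proof}
Let $\dot Y$ name a subset of $\omega$. Below any condition, Lemma \ref{fusion} gives $q$ such that $q^s$ decides ``$k\in\dot Y$'' for all $k$ and $s\in2^{k+1}$. For $s\in2^{<\omega}$ let
\[ Y_s=\{k:q^t\Vdash k\in\dot Y\text{ for some }t\supseteq s\}. \]
Then $q^s\Vdash\dot Y\sub Y_s$. So we are done unless all $Y_s$ belong to $U$.

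In that case, take a pseudointersection $Y\in U$ of the $Y_s$. Choose $0=l_0<l_1<\cdots$ such that $Y\sem l_{j+1}\sub Y_s$ for all $s\in2^{l_j}$. By selectivity we may shrink $Y$ within $U$ so that $Y\cap l_1=\emptyset$ and $Y$ meets each interval $[l_{j+1},l_{j+2})$ at most once, and only for $j$ of one fixed parity. For $k\in Y\cap[l_{j+1},l_{j+2})$ put $I_k=[l_j,k]$. These intervals are pairwise disjoint. Every $s\in2^{\min I_k}$ has an extension $t(s)\in2^{k+1}$ with $q^{t(s)}\Vdash k\in\dot Y$.

Since $U$ thins $J_q$, there is $a\sub Y$ in $U$ with $I=\bigcup_{k\in a}I_k\in J_q$. Define $\phi(x)$ by recursion along $\omega$. Outside $I$, copy $x$. On $I_k$ with $k\in a$, extend the part $s$ constructed so far to $t(s)$. Then $\phi$ is continuous, $D^\phi\sub I$ and $E^\phi_n\sub I\cup\{n\}$. So $r=q\circ\phi$ is a condition. For $k\in a$ and $u\in2^{k+1}$, the condition $r^u$ extends some $q^{t(s)}$ which forces $k\in\dot Y$. Hence $r\Vdash a\sub\dot Y$.
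\end{proof}

We use the following standard facts about a countable support iteration $\langle\PP_\alpha:\alpha\leq\omega_2\rangle$ of proper forcings of size at most $\cc$ over a model of GCH (see \cite{Ab10,BJ95}). It is proper and $\omega_2$-cc. For $\alpha<\omega_2$, $\PP_\alpha$ forces CH and has a dense subset of size at most $\omega_1$. Every set of at most $\omega_1$ reals appears at an intermediate stage. If the iterands have the Sacks property, so does the iteration, and then $\cof(\mathcal N)=\omega_1$ is forced. At limit stages, the property that a given P-point generates a P-point is preserved.

Also, a selective ultrafilter which still generates an ultrafilter in a proper $\omega^\omega$-bounding extension generates a selective one. Sacks forcing preserves selective ultrafilters \cite{BL79}.

\begin{thm}\label{model}
It is consistent that $\rr=\cof(\mathcal N)=\omega_1$ and $\ww=\tr=\cc=\omega_2$.
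\end{thm}

\begin{proof}
Start with a model $V$ of GCH and iterate with countable support for $\omega_2$ steps. Write $W_\alpha$ for the intermediate models and $W$ for the final one. By bookkeeping, consider at stage $\alpha$ a family $\B_\alpha\in W_\alpha$ of at most $\omega_1$ subsets of $\omega$, so that every such family in $W$ is considered cofinally often. Call $\alpha$ {\em active} if, in $W_\alpha$,
\begin{itemize}
\item $\B_\alpha$ and the finite sets generate a proper ideal $J_\alpha$, and
\item $[Y]^\omega\cap V$ thins $J_\alpha$ for every infinite $Y\sub\omega$ from $V$.
\end{itemize}
At active stages force with $\QQ(J_\alpha)$, and at the other stages with Sacks forcing. By Lemma \ref{fusion}, the iteration is proper and has the Sacks property. Every iterand adds a real. So $W$ satisfies $\cof(\mathcal N)=\omega_1$ and $\cc=\omega_2$.

Suppose that in $W$ there is an ideal $J$ such that $J^+$ has a base $(\A,\B)$ of size $\omega_1$. Choose $\alpha$ with $\A\in W_\alpha$ and $\B_\alpha=\B$. Then $J_\alpha=J\cap W_\alpha$, and $\alpha$ is active by Lemma \ref{cover}. The set $c$ added at stage $\alpha$ splits every member of $\A$. But $c$ or $\omega\sem c$ is in $J^+$, and so contains a member of $\A$. This contradiction shows that $\ww=\omega_2$, and Theorem \ref{weight} gives $\tr=\omega_2$.

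It remains to prove that $[\omega]^\omega\cap V$ is a reaping family in $W$. Fix $\alpha<\omega_2$. It suffices to find a selective ultrafilter $U\in V$ which generates an ultrafilter in $W_\alpha$. Work in $V$. For each $\beta<\alpha$ fix a dense subset of $\PP_\beta$ of size at most $\omega_1$. Also fix $\omega_1$ names which, if $\beta$ is active, list all sequences of pairwise disjoint members of $\dot J_\beta$. Let $\langle\dot N_k:k\in\omega\rangle$ be one of these names, and let $p$ be one of these conditions which forces that $\beta$ is active. By the definition of an active stage, the set
\[ \Big\{a\in[\omega]^\omega:\text{some }q\leq p\text{ forces }\bigcup_{k\in a}\dot N_k\in\dot J_\beta\Big\} \]
is dense in $([\omega]^\omega,\sub)$. Altogether there are at most $\omega_1$ such dense sets. Using CH, build a $\sub^*$-decreasing $\omega_1$-sequence which meets all of them and generates a selective ultrafilter $U$.

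For each $\beta<\alpha$ it is then forced that, if $\beta$ is active, $U$ thins $J_\beta$. By induction on $\beta\leq\alpha$, $U$ generates a selective ultrafilter in $W_\beta$. At active stages this follows from Lemma \ref{preserve}, and in the other cases from the facts quoted above.
\end{proof}

\section{Forcing: wide trees and tall trees}

We first show that Theorem \ref{small} has no analogue for large values of $\dd$ and $\ww$. We use Shelah's model of $\uu<\mathfrak a$ \cite{Sh04}, in the form presented in \cite{Br07}. Assume GCH, and let $\mathcal D$ be a normal measure on $\kappa$. For suitable regular $\kappa<\mu<\lambda$, that construction gives a chain $\langle\PP^\alpha:\alpha\leq\lambda\rangle$ of ccc forcings, each completely embedded in the later ones, such that
\begin{itemize}
\item $\PP^{\alpha+1}$ is the ultrapower $(\PP^\alpha)^\kappa/\mathcal D$, with the canonical embedding,
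\item $\PP^\lambda$ is the direct limit of the $\PP^\alpha$, $\alpha<\lambda$, and
\item $\PP^\lambda$ forces $\mathfrak b=\dd=\uu=\mu$ and $\cc=\lambda$.
\end{itemize}
The width bound of Section 3 allows us to apply Shelah's averaging argument to trees.

\begin{thm}\label{meas}
In this model $\tr=\lambda$. Hence $\max\{\dd,\uu\}<\tr$ is consistent relative to a measurable cardinal.
\end{thm}

\begin{proof}
Suppose $\T$ is a maximal tree of size less than $\lambda$. Since $\mathfrak b\leq\rr$, Theorem \ref{width} shows that $\T$ has pairwise incomparable nodes $A_i$, $i<\kappa$. By the ccc, $\T$ and $\vec A=\langle A_i:i<\kappa\rangle$ belong to the $\PP^\alpha$-extension $V[G]$ for some $\alpha<\lambda$. In the $\PP^{\alpha+1}$-extension $V[H]$, the ultrapower embedding lifts to $j:V[G]\to M[H]$. It has critical point $\kappa$ and fixes all reals. Let $C=j(\vec A)(\kappa)$, an infinite subset of $\omega$.

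For $B\in\T$, the set $\{i<\kappa:B\sub^*A_i\}$ has at most one element, so its image under $j$ does not contain $\kappa$. Thus $B\not\sub^*C$. For incomparable $B,B'\in\T$, no $A_i$ is almost contained in $B\cap B'$, and so neither is $C$. Hence $\T$ is not maximal.
\end{proof}

\begin{ques}
Can $\max\{\dd,\uu\}<\tr$ be obtained without large cardinals?
\end{ques}

By Theorem \ref{width}, a maximal tree of width $\omega_1$ has a branch of cofinality at most $\omega_1$. Its height, however, can be large. The proof adapts the iteration of \cite[Section 3]{Br16}. For a filter $F$, Mathias forcing $\mathbb M(F)$ is ccc and adds a pseudointersection of $F$ which has infinite intersection with every $F$-positive ground model set.

\begin{thm}\label{tall}
For every regular $\lambda>\omega_1$ there is a ccc extension with a maximal tree of width $\omega_1$ and height $\lambda$.
\end{thm}

\begin{proof}
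After a ccc forcing, fix a strictly $\sub^*$-decreasing sequence $\langle A_\alpha:\alpha<\lambda\rangle$ with $A_0$ coinfinite. Let $D_\alpha=A_\alpha\sem A_{\alpha+1}$, and choose almost disjoint infinite sets $E_\xi\sub\omega\sem A_0$, $\xi<\omega_1$. The $D_\alpha$ and $E_\xi$ form an almost disjoint family $\mathcal E$.

By a finite support iteration of length $\omega_1$, add a $\sub^*$-decreasing sequence $\langle X_\xi:\xi<\omega_1\rangle$ of sets meeting each member of $\mathcal E$ in an infinite set. At stage $\xi$, choose for each $D\in\mathcal E$ a nonprincipal ultrafilter $U^\xi_D$ containing $D$ and all earlier $X_\eta$. Let $X_\xi$ be generic for $\mathbb M(\bigcap_{D\in\mathcal E}U^\xi_D)$. If $Y\in U^\xi_D$, then $Y\cup(\omega\sem D)$ belongs to this filter. So $D\cap X_\xi$ is a pseudointersection of $U_D^\xi$. In particular, the sets $D\cap X_\xi$ decrease strictly and are coinfinite in $D$.

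Let $\T$ consist of $\omega$ and the sets
\[ A_\alpha,\qquad E'_\xi=E_\xi\cup(\omega\sem X_\xi),\qquad D\cap X_\xi\qquad(\alpha<\lambda,\ \xi<\omega_1,\ D\in\mathcal E). \]
The proper predecessors of $D_\alpha\cap X_\eta$ are $\omega$, the $A_\beta$ with $\beta\leq\alpha$, and the $D_\alpha\cap X_\zeta$ with $\zeta<\eta$. Those of $E_\xi\cap X_\eta$ are $\omega$, $E'_\xi$, and the $E_\xi\cap X_\zeta$ with $\zeta<\eta$. Every node is a predecessor of a node of one of these two kinds, so $\T$ is a tree. Its height is $\lambda$. Each ordinal lies in only countably many intervals $[\alpha,\alpha+\omega_1)$, so its width is $\omega_1$.

Let $C\sub\omega$ appear before stage $\xi$. If $C\in U^\eta_D$ for some $\eta\geq\xi$ and some $D$, then $C$ almost contains the node $D\cap X_\eta$. Otherwise $C\sub^*\omega\sem X_\eta\sub E'_\eta$ for all $\eta\geq\xi$. Thus $\T$ is maximal.
\end{proof}

\end{document}
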